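# All-order small-$z$ and quark-loop corrections to heavy quark fragmentation into ${}^1S_0^{(1,8)}$ quarkonia

Claude

*Autonomous unpublished manuscript*

**Abstract.** The NRQCD short-distance coefficients for heavy quark fragmentation into ${}^1S_0^{(1,8)}$ quarkonia are known numerically at next-to-leading order (NLO). We derive two classes of corrections beyond that order. For all $z$, we obtain the terms with the maximal number of closed quark loops at every order in $\alpha_s$. For $z\to0$, we compute all logarithms multiplying $1/z$ at next-to-next-to-leading order (NNLO), and we resum the leading and next-to-leading double logarithms to all orders in closed form. These logarithms are absent at NLO, yet they rival the NLO correction at $z\simeq0.05$. The small-$z$ results also cover gluon and light quark fragmentation.

---

When a hadron $H$ is produced with transverse momentum far above its mass, the cross section at leading power is a convolution of partonic cross sections with fragmentation functions (FFs) [1]:

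$$
d\sigma[H(P_\perp)+X]=\sum_i d\hat\sigma[i(P_\perp/z)+X]\otimes D_{i\to H}(z,\mu). \tag{1}
$$

The $\mu$ dependence of the FFs follows the DGLAP equation. If $H$ is a bound state of a quark $Q$ of mass $m$ and its antiquark, nonrelativistic QCD (NRQCD) [2] separates each FF into short-distance coefficients (SDCs) and long-distance matrix elements:

$$
D_{i\to H}(z,\mu)=\frac{d_i^{(1)}(z,\mu)}{m^3}\langle\mathcal O_1^H({}^1S_0)\rangle+\frac{d_i^{(8)}(z,\mu)}{m^3}\langle\mathcal O_8^H({}^1S_0)\rangle+\cdots . \tag{2}
$$

We drop the color label from formulas that hold in both channels, and expand

$$
d_i=\sum_{n\ge0}a^n d_{i,n},\qquad a=\alpha_s(\mu)/\pi . \tag{3}
$$

Every $d_{i,n}$ includes the overall factor $\alpha_s^2$.

The leading-order (LO) SDCs for a heavy quark were found in Refs. [3,4], and gluon fragmentation was first treated in Ref. [5]. Feng, Jia and Sang [6] computed the NLO heavy quark SDCs in both color channels, tabulating the scale-independent parts. Zheng, Wu and Huang [7] obtained the singlet channel independently and noted its $1/z$ singularity. The same order is known for other quark flavors [8] and for gluons [9]. Recent work beyond NLO has concentrated on gluon fragmentation. Threshold double logarithms have been resummed [10], and the ${}^3S_1^{(8)}$ channel has been computed at NNLO, including its expansion about $z=0$ [11].

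Small-$z$ resummation goes back to Mueller [12]. In the $\overline{\rm MS}$ scheme it has been carried out for the timelike splitting functions and the massless $e^+e^-$ coefficient functions [13–15], and it has been reformulated through soft factorization [16] and operator mixing [17]. A resummed prediction for quarkonium also needs the logarithms inside the SDCs, which DGLAP evolution does not generate. To our knowledge these have not been resummed before.

The aim of this work is to carry the result of Ref. [6] beyond NLO. We obtain three results:

- the terms of $d_{Q,n}$ with $n$ closed quark loops, for all $n$ and $z$, in Eqs. (7) and (9);
- all NNLO logarithms multiplying $1/z$, in Eq. (28);
- the leading (LL) and next-to-leading (NLL) small-$z$ logarithms to all orders, in Eq. (38).

We do not obtain the complete NNLO correction. The all-order small-$z$ analysis relies on NRQCD factorization and on the expansion by regions [18], in the sense customary in perturbative QCD.

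We use the Collins–Soper definition of the FFs [19] in $D=4-2\epsilon$ dimensions, at lowest order in the velocity. As in Ref. [6], $m$ is the pole mass, while the coupling and the operator are renormalized in the $\overline{\rm MS}$ scheme. There are $n_f=n_L+n_H$ flavors, with $n_H=1$, and we use a single scale $\mu$.

At LO a quark of momentum $k$ turns into the pair and a recoiling quark through one gluon of virtuality $p^2=(k^2-m^2)/2$. Write $4m^2/p^2=\varrho_0x$ with $0<x\le1$. The Born integrand [3], in the form given in Eqs. (2.8)–(2.12) of Ref. [7], becomes

$$
d_{Q,0}(z)=\mathcal N\sum_{j=1}^3 jw_j\int_0^1dx\,x^{j-1},\qquad 
\mathcal N=c\,\alpha_s^2\frac{z(1-z)^2}{(2-z)^6},\qquad \varrho_0=\frac{8z(1-z)}{(2-z)^2}, \tag{4}
$$

where $c^{(1)}=16/243$, $c^{(8)}=1/162$, and

$$
w_1=3(4-z^2)^2,\qquad w_2=24z^2(2-z),\qquad w_3=-16z^2(1-z). \tag{5}
$$

The LO gluon SDC is $d_{g,0}=3\mathcal P_g[3z-2z^2+2(1-z)\ln(1-z)]$ [5,9]. The integrals $\mathcal P_i=\int_0^1dz\,d_{i,0}$ are

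$$
\mathcal P_g^{(1)}=\frac{\alpha_s^2}{108},\qquad \mathcal P_g^{(8)}=\frac{5\alpha_s^2}{288},\qquad 
\mathcal P_Q=c\,\alpha_s^2\Big(\frac{773}{10}-111\ln2\Big). \tag{6}
$$

We begin with the quark loops, using the standard large-$n_f$ counting [20]. Take $\alpha_s\sim1/n_f$ and absorb all one-loop quark bubbles into the gluon propagators. Each propagator then counts as $1/n_f$ and each remaining closed quark loop as $n_f$. A cut diagram with $V$ gluon ends on the open quark and eikonal lines is at most of order $n_f^{-V/2}$. It is suppressed further if it contains a gluon self-coupling, a ghost loop, or a quark loop with three or more legs.

On each side of the cut, one gluon end is needed on the line of the produced antiquark, and another on the parent quark or its eikonal line. Hence $V\ge4$. A single gluon cannot turn into a ${}^1S_0$ pair, so only the Born topology contributes at order $n_f^{-2}$. Mass, quark field and operator counterterms enter at order $n_f^{-3}$.

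The terms $n_L^kn_H^{n-k}$ of $d_{Q,n}$ are therefore generated exactly by expanding

$$
d_Q^{\rm loops}=\mathcal N\sum_{j=1}^3jw_j\int_0^1\frac{dx\;x^{j-1}}{\big|1-\frac a6\,(n_Lh_L+n_Hh_H)\big|^2} \tag{7}
$$

in powers of $a$. With $\varrho=\varrho_0x$ and $\beta=\sqrt{1-\varrho}$, the one-loop vacuum polarizations are

$$
\begin{aligned}
h_L&=\lambda-\ln x-i\pi,\qquad \lambda=\ln\frac{4m^2}{\varrho_0\mu^2}-\frac53,\\
h_H&=\ln\frac{m^2}{\mu^2}-\frac53-\varrho+\Big(1+\frac\varrho2\Big)\beta\Big[\ln\frac{1+\beta}{1-\beta}-i\pi\Big].
\end{aligned} \tag{8}
$$

For the light flavors we use $|1-th|^{-2}=\sum_nt^n\,{\rm Im}\,h^{n+1}/{\rm Im}\,h$ and $j\int_0^1dx\,x^{j-1}(-\ln x)^k=k!/j^k$. This gives

$$
d_{Q,n}\Big|_{n_L^n}=\mathcal N\,\frac{(n+1)!}{6^n\pi}\sum_{j=1}^3w_j\sum_{k=1}^{n+1}\frac{{\rm Im}\,(\lambda+i\pi)^k}{k!\;j^{\,n+1-k}} . \tag{9}
$$

In particular,

$$
d_{Q,1}\Big|_{n_L}=\frac{\mathcal N}3\sum_jw_j\Big(\lambda+\frac1j\Big),\qquad
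d_{Q,2}\Big|_{n_L^2}=\frac{\mathcal N}{12}\sum_jw_j\Big[\Big(\lambda+\frac1j\Big)^2+\frac1{j^2}-\frac{\pi^2}3\Big]. \tag{10}
$$

The factorial in Eq. (9) does not signal a renormalon. Since ${\rm Im}\,e^{j(\lambda+i\pi)}=0$, the sum over $k$ equals minus its tail $k\ge n+2$. At fixed $z$ the coefficient is thus $O(|\lambda+i\pi|^n/6^n)$, and the series converges for $a\,n_L\sqrt{\lambda^2+\pi^2}<6$.

The NLO heavy-flavor term is also elementary, because $1-\varrho_0=(2-3z)^2/(2-z)^2$. Define polynomials $f_j$ by $\beta f_j(1-\beta^2)=\int_0^\beta dt\,t^2(3-t^2)(1-t^2)^{j-1}$. Integrating by parts in $\beta$ yields

$$
d_{Q,1}\Big|_{n_H}=\frac{\mathcal N}3\sum_jw_j\Big[\ln\frac{m^2}{\mu^2}-\frac53-\frac{j\varrho_0}{j+1}+\frac{jI_j}{\varrho_0^{\,j}}\Big], \tag{11}
$$

where

$$
\begin{gathered}
I_j=f_j(0)\ln\frac4{\varrho_0}-f_j(\varrho_0)\frac{2-3z}{2-z}\ln\frac{2(1-z)}z+\int_0^{\varrho_0}\!d\varrho\,\frac{f_j(0)-f_j(\varrho)}\varrho,\\
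f_1=\frac{4-3\varrho-\varrho^2}5,\quad f_2=\frac{12+6\varrho-13\varrho^2-5\varrho^3}{35},\quad f_3=\frac{64+32\varrho+24\varrho^2-85\varrho^3-35\varrho^4}{315}.
\end{gathered} \tag{12}
$$

Table I compares these formulas with Ref. [6]. The one discrepancy is a misplaced decimal point in that table. Its octet entry, $0.02028$, must be $3/32$ of the singlet one, and it confirms our value.

**Table I.** Color-singlet quark-loop coefficients at $\mu=m$, in units of $10^{-2}\alpha_s^2$.

| $z$ | $n_L$, Eq. (10) | $n_L$, Ref. [6] | $n_H$, Eq. (11) | $n_H$, Ref. [6] | $n_L^2$, Eq. (10) |
|---|---|---|---|---|---|
| 0.5 | 0.91581 | 0.91581 | −0.24051 | −0.24051 | −0.5242 |
| 0.9 | 0.58954 | 0.58954 | 0.21631 | 2.16314 | −0.2026 |

We now turn to small $z$, keeping all color and flavor structures. We work with moments $d(\omega)=\int_0^1dz\,z^\omega d(z)$, so that $\omega^{-k-1}$ corresponds to $\ell^k/(k!\,z)$ with $\ell=\ln(1/z)$. The label $q$ runs over all $2n_f$ quarks and antiquarks, including $Q$ and $\bar Q$. We set $C_q=C_F$, $C_g=C_A$, and

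$$
\bar a=C_Aa,\qquad r=\frac{C_F}{C_A},\qquad b=\frac{11C_A-2n_f}{12C_A},\qquad L=\ln\frac{\mu^2}{4m^2}.
$$

To count logarithms, assign *weight* 1 to $\omega$ and $\epsilon$, and weight 2 to $a$. The LL terms $a^n/\omega^{2n}$ have weight 0, and the NLL terms have weight 1.

Let $\hat d_i$ be the SDC before renormalization of the Collins–Soper operator. It obeys

$$
\hat d=Zd,\qquad \vartheta Z=Z\gamma,\qquad \vartheta\equiv(\epsilon+b\bar a)\,a\,\partial_a . \tag{13}
$$

Here $Z-1$ contains only poles in $\epsilon$, $d$ is regular at $\epsilon=0$, and $\gamma$ is the DGLAP kernel. Higher terms of the beta function lie beyond our accuracy. Through weight 2, the one- and two-loop timelike kernels [21] are

$$
\gamma_{i\to g}=\frac{C_i}{C_A}\Big(1-\frac{u_i\omega}2\Big)\Big(\frac{\bar a}\omega-\frac{2\bar a^2}{\omega^3}\Big)-\delta_{ig}\frac{rn_f}3a,\qquad \gamma_{g\to q}=\frac a6,\qquad \gamma_{q\to q'}=0, \tag{14}
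$$

with

$$
u_q=\frac32,\qquad u_g=\frac{11}6+\frac{(1-2r)n_f}{3C_A}. \tag{15}
$$

The dependence of $\hat d_i$ on small $z$ follows from its momentum regions. Set $k^+=1$ and $\mathbf k_\perp=0$, and list components as $(+,-,\perp)$. The pair belongs to the soft region $(z,m^2/z,m)$. The hard region is $(1,m^2/z^2,m/z)$, and all quarks in it are effectively massless. In the rest frame of the pair, these are simply momenta of order $m$ and $m/z$.

There are also collinear clusters with internal transverse momenta of order $m$. Soft radiation resolves only the total color and direction of such a cluster, and its internal state is not measured. By unitarity the sum over these states is one, also for massive quarks. No collinear factor or rapidity logarithm therefore remains.

Soft quarks couple to hard partons only at subleading power. At leading power the pair is thus radiated from Wilson lines along the hard partons and the eikonal direction, as in Refs. [16,22].

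Let the hard partons have plus momenta $x_j$ and transverse momenta $\mathbf k_j$. By longitudinal boost invariance, the soft factor is $1/z$ times a function of $z\mathbf k_j/(x_jm)$. The hard factor of order $a^h$, including its phase space, is homogeneous of degree $-2h\epsilon$ in the $\mathbf k_j$. Rescaling $\mathbf k_j\to\mathbf k_j/z$ gives $z^{-1+2h\epsilon}$. The soft factor starts at $\alpha_s^3$, with $g^*\to Q\bar Q({}^1S_0)+g$, so $h\le n-1$. Up to terms suppressed by a power of $z$,

$$
\hat d_{i,n}(z)=\frac1z\sum_{h=0}^{n-1}A^i_{n,h}(\epsilon)\,z^{2h\epsilon}. \tag{16}
$$

Consequently there is no $\ln z/z$ term at NLO. All NNLO logarithms in $\hat d_i$ come from $A^i_{2,1}$, which involves only the tree-level soft factor.

To compute that factor, consider a soft gluon with plus momentum $\zeta$, transverse momentum $\mathbf p$ and virtuality $\sigma$. Contracting the eikonal current with light-cone polarization vectors gives the emission probabilities for transverse and longitudinal polarization:

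$$
\begin{pmatrix}dW_\perp\\ dW_\parallel\end{pmatrix}
=a\,\frac{d\zeta}\zeta\,(e^{\gamma_E}\mu^2)^\epsilon\frac{d^{2-2\epsilon}\mathbf p}{\pi^{1-\epsilon}}
\sum_{j,l}\frac{\mathbf T_j\!\cdot\!\mathbf T_l}{(\mathbf p_j^2+\sigma)(\mathbf p_l^2+\sigma)}
\begin{pmatrix}\mathbf p_j\!\cdot\!\mathbf p_l\\ \sigma\end{pmatrix}. \tag{17}
$$

Here $\mathbf p_j=\mathbf p-\zeta\mathbf k_j/x_j$, and $\mathbf T_j$ are the color charges of the hard partons.

The gluon decays into the pair $P$ and a gluon $p'$. Including its propagator, the amplitude is proportional to $\epsilon^{\mu\nu\alpha\beta}\varepsilon_\mu\varepsilon'^*_\nu P_\alpha p'_\beta/(\sigma\,P\!\cdot\!p')$ in both color channels. In the decay frame its square is proportional to $|\boldsymbol\varepsilon\times\hat{\mathbf p}'|^2/\sigma^2$. Put $y=4m^2/\sigma$ and $\xi=z/\zeta$. The decay probability is $\mathcal P_g\,\rho_{\perp,\parallel}\,dy\,d\xi$ on $0<y<\xi<1$, with the normalized densities

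$$
\rho_\perp=3\big[v^2+(1-v)^2\big],\qquad \rho_\parallel=12v(1-v),\qquad v=\frac{\xi-y}{1-y}. \tag{18}
$$

We denote the corresponding averages by $\langle\cdot\rangle_{\perp,\parallel}$.

Two properties hold in any dimension. First, $d_{g,0}(\omega)=\mathcal P_g\langle\xi^\omega\rangle_\perp$, since the gluon operator creates a transverse gluon. This fixes the normalization. Second, the distribution of $y$ is independent of the polarization, by rotational invariance. We keep $\mathcal P_g$ and the averages $D$-dimensional until the poles have canceled, so their $O(\epsilon)$ terms are never needed.

Define $Y=\ln(\mu^2/\sigma)=L+\ln y$ and $X=Y-\ln\xi=L+\ln\tau$, where $\tau=y/\xi$. The distribution of $y$ is $2(1-y)$. Expanding $(1-y)^{-2}$ in $\rho_\parallel$ gives

$$
\langle\tau^\kappa\rangle_\parallel=\sum_{k\ge1}\frac{12k}{(k+2)(k+3)(k+\kappa)(k+\kappa+1)} .
$$

Also $2\langle\tau^\kappa\rangle_\perp+\langle\tau^\kappa\rangle_\parallel=3/(1+\kappa)$, because $2\rho_\perp+\rho_\parallel=6$. Differentiating at $\kappa=0$ and summing by partial fractions, we find

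$$
\begin{gathered}
\langle\ln y\rangle=-\frac32,\qquad\langle\ln^2y\rangle=\frac72,\qquad \langle\ln\xi\rangle_\perp=\frac{53}{12}-3\zeta_2,\\
\langle\ln\tau\rangle_\perp=3\zeta_2-\frac{71}{12},\qquad \langle\ln\tau\rangle_\parallel=\frac{53}6-6\zeta_2,\qquad \langle\ln^2\tau\rangle_\perp=13\zeta_2-6\zeta_3-\frac{439}{36}.
\end{gathered} \tag{19}
$$

At NLO only the parent parton radiates. The two $\mathbf p$ integrals in Eq. (17) add up to $\Gamma(\epsilon)\sigma^{-\epsilon}$. After subtraction of the pole, $z\,d_{i,1}\to C_i\mathcal P_gR$ with

$$
R=e^{\gamma_E\epsilon}\Gamma(\epsilon)\langle e^{\epsilon Y}\rangle-\frac1\epsilon=\langle Y\rangle+\frac\epsilon2\big(\langle Y^2\rangle+\zeta_2\big)+\cdots\;\xrightarrow{\;\epsilon\to0\;}\;L-\frac32 . \tag{20}
$$

At $\mu=m$ this gives $z\,d_{Q,1}/\alpha_s^2\to-0.0356$ for the singlet and $-0.0668$ for the octet. Cubic extrapolation of $z\,c_1(z)$ from the first four entries of the tables in Ref. [6] gives $-0.034$ and $-0.067$. In the normalization of Ref. [7], at $\mu=3m$, Eq. (20) gives $-0.001293/z$, while their fit has $-0.001282/z$.

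For $A^i_{2,1}$ the hard virtual correction is scaleless. The hard splitting into fractions $x$ and $\bar x=1-x$ has probability

$$
\frac a2\frac{(e^{\gamma_E}\mu^2)^\epsilon}{\Gamma(1-\epsilon)}\frac{d\mathbf k^2}{(\mathbf k^2)^{1+\epsilon}}P(x)\,dx,\qquad
P=\begin{cases}C_F\,[\,2\bar x/x+(1-\epsilon)x\,],&q\to gq,\\ C_A\,[\,x/\bar x+\bar x/x+x\bar x\,],&g\to gg,\\ \tfrac12n_f\,[\,1-2x\bar x/(1-\epsilon)\,],&g\to q\bar q.\end{cases} \tag{21}
$$

The color factor $-\mathbf T_1\!\cdot\!\mathbf T_2$ is $C_A/2$ in the first two cases and $C_F-C_A/2$ in the third.

The terms $j=l$ in Eq. (17) do not depend on $\mathbf k$ after a shift of $\mathbf p$, so they give scaleless integrals. The interference depends on $t=(\mathbf p_1-\mathbf p_2)^2=\zeta^2\mathbf k^2/(x\bar x)^2$. With a Feynman parameter $\alpha$ and $\Delta=\sigma+\alpha(1-\alpha)t$, its $\mathbf p$ integrals are

$$
F_\perp=\int_0^1\!d\alpha\Big[\frac{(1-\epsilon)\Gamma(\epsilon)}{\Delta^{\epsilon}}-\frac{\alpha(1-\alpha)t\,\Gamma(1+\epsilon)}{\Delta^{1+\epsilon}}\Big],\qquad 
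F_\parallel=\int_0^1\!d\alpha\,\frac{\sigma\,\Gamma(1+\epsilon)}{\Delta^{1+\epsilon}} .
$$

The integrals over $t$ and $\alpha$ are beta functions:

$$
\int_0^\infty\frac{dt}{t^{1+\epsilon}}\begin{pmatrix}F_\perp\\F_\parallel\end{pmatrix}
=\frac{\Gamma^2(1+\epsilon)\Gamma(-\epsilon)\Gamma(2\epsilon)}{\Gamma(2+2\epsilon)}\,\sigma^{-2\epsilon}\begin{pmatrix}1\\2\epsilon\end{pmatrix}. \tag{22}
$$

The change of variable from $\mathbf k^2$ to $t$ supplies a factor $[z/(\xi x\bar x)]^{2\epsilon}$. Therefore

$$
A^i_{2,1}=\mathcal P_g\,\frac{e^{2\gamma_E\epsilon}\Gamma^2(1+\epsilon)}{2\epsilon^2}\;U_i\;\frac{\langle e^{2\epsilon X}\rangle_\perp+2\epsilon\langle e^{2\epsilon X}\rangle_\parallel}{1+2\epsilon}, \tag{23}
$$

where

$$
\begin{gathered}
U_i=\sum_{\rm splittings}(-\mathbf T_1\!\cdot\!\mathbf T_2)\int_0^1\frac{dx\,P(x)}{(x\bar x)^{2\epsilon}}=-\frac{C_AC_i}{2\epsilon}\big(1+u_i\epsilon+u_i'\epsilon^2+\cdots\big),\\
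u_q'=\frac{13}2-4\zeta_2,\qquad u_g'=\frac{67}9-4\zeta_2+\frac{23(1-2r)n_f}{18C_A}.
\end{gathered} \tag{24}
$$

The constants $u_i$ produced by these integrals coincide with those of Eq. (15).

Write $A^i_{2,1}=-C_AC_i\mathcal P_g(1+B_1\epsilon+B_2\epsilon^2+\cdots)/(4\epsilon^3)$. Then

$$
B_1=u_i+2\langle X\rangle_\perp,\qquad B_2=\zeta_2+u_i'+2u_i\langle X\rangle_\perp+2\langle X^2\rangle_\perp+4\big(\langle X\rangle_\parallel-\langle X\rangle_\perp\big).
$$

In the next three equations we keep only the multiple poles in $\omega$. Expanding $A^i_{2,1}/(\omega+2\epsilon)$ gives

$$
\frac{\hat d_{i,2}}{C_AC_i\mathcal P_g}=\big(1+B_1\epsilon+B_2\epsilon^2\big)\Big[\frac1{2\epsilon^2\omega^2}-\frac1{\epsilon\omega^3}+\frac2{\omega^4}\Big]+O(\epsilon). \tag{25}
$$

Equations (13), (14) and (20) give the counterterm

$$
\frac{\hat d_{i,2}-d_{i,2}}{C_AC_i\mathcal P_g}=\frac R{\epsilon\omega^2}+\frac1{2\epsilon^2\omega^2}-\frac1{\epsilon\omega^3}+\frac{u_i-2\langle\ln\xi\rangle_\perp}{2\epsilon\omega^2}. \tag{26}
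$$

All poles in $\epsilon$ cancel in the difference. Since Eq. (23) was obtained without the two-loop kernels, this checks the region analysis for both quark and gluon parents. The remainder is

$$
d_{i,2}=C_AC_i\mathcal P_g\Big[\frac2{\omega^4}-\frac{B_1}{\omega^3}+\frac{B_2-\zeta_2-\langle Y^2\rangle}{2\omega^2}\Big]. \tag{27}
$$

Inserting Eq. (19), we arrive at the NNLO logarithms for any quark, and in particular for $Q$:

$$
\boxed{\begin{aligned}d_{Q,2}(z)=\frac{C_AC_F\mathcal P_g}z\bigg\{&\frac{\ell^3}3-\Big(L+\frac{\pi^2}2-\frac{31}6\Big)\ell^2\\&+\Big[\frac{L^2}2+\Big(\pi^2-\frac{53}6\Big)L+\frac{715}{72}-\frac{5\pi^2}{12}-6\zeta_3\Big]\ell+O(1)\bigg\}.\end{aligned}} \tag{28}
$$

We next resum the two highest logarithms. The strategy is to show that they are fixed by NLO information, and then to exhibit a closed expression that carries the same information. The first step adapts Vogt's argument for massless $e^+e^-$ annihilation [14] to the exponents in Eq. (16). Consider

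$$
N_{i,n}(\omega,\epsilon)=\epsilon^n\prod_{h=0}^{n-1}(\omega+2h\epsilon)\;\hat d_{i,n}(\omega). \tag{29}
$$

By Eq. (16), the product removes all poles in $\omega$ near the origin. By Eq. (13), the pole of $\hat d_{i,n}$ in $\epsilon$ at fixed $\omega$ has order at most $n$. Hence $N_{i,n}$ is analytic at $\omega=\epsilon=0$.

The weight-0 and weight-1 parts of $a^n\hat d_{i,n}$ correspond to the constant and linear Taylor terms of $N_{i,n}$. They are therefore determined by the coefficients of $\epsilon^{-n}$ and $\epsilon^{1-n}$ in $\hat d_{i,n}$. By Eq. (13), these coefficients involve only the beta function, the kernels (14), and the LO and NLO SDCs. Any series that has the structure (29) and factorizes as in Eq. (13) with these data must then equal $\hat d$ through weight 1.

To construct such a series, introduce

$$
e_q=d_q-r(1+\delta\,\omega)\,d_g,\qquad \delta=\frac{u_g-u_q}2,\qquad \nu=\frac{\mathcal P_Q-rn_f\mathcal P_g}3 . \tag{30}
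$$

At LO and weight 0, $\sum_qe_q=6\nu$. By Eq. (20), $e_q$ has no NLO correction through weight 1. In this basis the kernel (14) is triangular:

$$
\frac{d\,d_g}{d\ln\mu^2}=\Big(1-\frac{u_g\omega}2\Big)\Big(\frac{\bar a}\omega-\frac{2\bar a^2}{\omega^3}\Big)d_g+\frac a6\sum_qe_q,\qquad \frac{d\,e_q}{d\ln\mu^2}=-\frac{ra}6\sum_{q'}e_{q'} . \tag{31}
$$

Let $\Phi=\sum_n\bar a^n\Phi_n$ and $\Psi=\sum_n\bar a^n\Psi_n$, with $\Phi_0=1$, solve

$$
\vartheta\Phi=\bar a\Big(\Psi-\frac{u_g}2\Phi\Big),\qquad(\omega+2\vartheta)\Psi=\Phi . \tag{32}
$$

This system is modeled on angular-ordered evolution [12,16]. Here it serves only as a definition. Our candidate is

$$
\begin{aligned}
\hat d_g&=d_{g,0}\,\Phi+\mathcal P_g\langle Y\rangle\,\vartheta\Phi+\frac\nu{C_A}\big[(\omega-2\epsilon)(\Phi-1)+2\vartheta\Phi\big],\\
\hat e_q&=e_{q,0}-\frac{r\nu a}\epsilon .
\end{aligned} \tag{33}
$$

Equation (32) is equivalent to the recursions

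$$
n\epsilon\,\Phi_n=\Psi_{n-1}-\Big[\frac{u_g}2+(n-1)b\Big]\Phi_{n-1},\qquad(\omega+2n\epsilon)\Psi_n=\Phi_n-2(n-1)b\,\Psi_{n-1}.
$$

By induction, $\Phi_n$ is a polynomial divided by $\epsilon^n\prod_{h<n}(\omega+2h\epsilon)$. The candidate thus has the structure (29).

To factorize it, set $\chi=\bar a\Psi/\Phi$ and $G=\vartheta\ln\Phi=\chi-u_g\bar a/2$. With $\eta=\epsilon+b\bar a$, Eq. (32) becomes

$$
(\omega-u_g\bar a)\chi+2\chi^2+2\eta\,(a\partial_a\chi-\chi)=\bar a . \tag{34}
$$

Following a device used for the BFKL equation [23], we expand $\chi=\sum_k\eta^k\chi_k(a)$, noting that $a\partial_a\eta=b\bar a$. Define

$$
S=\sqrt{1+\frac{8\bar a}{\omega^2}},\qquad \bar\gamma=\frac\omega4(S-1),\qquad \phi=\frac{S-1}{2S},
$$

so that $a\partial_a\phi=\phi(1-\phi)/S$. The coefficient $\chi_k$ has weight at least $1-k$. To the required accuracy, the orders $\eta^0$, $\eta^1$ and $\eta^2$ of Eq. (34) give

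$$
\chi_0=\bar\gamma+\frac{u_g}2\bar a\phi,\qquad 
\chi_1=\phi^2-\frac{\bar a}{\omega S}\Big(\frac{u_g\phi}{S^2}+2b\phi^2\Big),\qquad 
\chi_2=-\frac{2\phi^2}{\omega S}\big(1-6\phi+5\phi^2\big). \tag{35}
$$

Since $\ln\Phi=\int_0^a(da/a)\,G/\eta$, we can write $\Phi=\mathcal E\,\mathcal C$ with

$$
\ln\mathcal E=\int_0^a\frac{da}a\frac{\gamma_+}\eta,\qquad 
\gamma_+=\chi_0-\frac{u_g\bar a}2=\bar\gamma-\frac{u_g\bar a}4\Big(1+\frac1S\Big),\qquad 
\ln\mathcal C=\int_0^a\frac{da}a\sum_{k\ge1}\eta^{k-1}\chi_k .
$$

Here $\mathcal E-1$ contains only poles and $\mathcal C$ is regular. At $\epsilon=0$, only $\chi_1+b\bar a\chi_2$ contributes to $\ln\mathcal C$ through weight 1. Using $da/a=2S\,dS/(S^2-1)$, we obtain

$$
\mathcal C\big|_{\epsilon=0}=C\Big[1-\omega\,u_g\frac{(S-1)^2}{16S^2}-\omega\,b\,\frac{(S-1)^3(3S+5)}{96S^3}\Big],\qquad C=\frac{1+S}{2\sqrt S}. \tag{36}
$$

At weight 0, $\mathcal E=e^{s/\epsilon}$ with $s=\int_0^a(da/a)\,\bar\gamma=\frac\omega2\big[S-1-\ln\frac{1+S}2\big]$. Through weight 1, the candidate can now be rearranged as

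$$
\begin{gathered}
\hat d_g=\mathcal E\,d_g+\frac J6\sum_qe_q,\qquad \hat e_q=e_q-\frac{ra}{6\epsilon}\sum_{q'}e_{q'},\qquad e_q=e_{q,0},\\
J=\frac1{C_A}\big[(\omega-2\epsilon)(e^{s/\epsilon}-1)+2s\,e^{s/\epsilon}\big],\\
d_g=\big(d_{g,0}+\mathcal P_g\langle Y\rangle G\big)\mathcal C+\frac\nu{C_A}\big[(\omega-2\epsilon)(\mathcal C-1)+2G\mathcal C-2s\big].
\end{gathered} \tag{37}
$$

The $\epsilon^0$ term of $J$ cancels, so $J$ contains only poles, while $d_g$ and $e_q$ are regular. Equation (37) is therefore of the form $\hat d=Zd$.

The entries of its kernel $Z^{-1}\vartheta Z$ are $\gamma_+$, $-ra/6$, and

$$
\tfrac16e^{-s/\epsilon}\vartheta J=\frac{\bar\gamma(\omega+2s)}{6C_A}=\frac a6+O(a^3).
$$

They are independent of $\epsilon$ and agree with Eq. (31) through two loops. Since $\mathcal C=1+O(a^2)$, the function $d_g$ also reproduces the LO SDC and Eq. (20). All the conditions are met, so Eq. (33) is the true $\hat d$ through weight 1.

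It remains to show that the factorization itself is unique. Form the $2\times2$ matrix $\mathsf D$ whose rows are $d_g$ and $\sum_qd_q$ and whose columns are the two color channels. Both columns are renormalized by the same $Z$. The LO matrix $\mathsf D_0$ is invertible at $\omega=\epsilon=0$, because the octet-to-singlet ratio is $15/8$ for $\mathcal P_g$ and $3/32$ for $\mathcal P_Q$.

The coefficient $Z_n$ of $a^n$ is then the pole part of $(\hat{\mathsf D}_n-\sum_{0<k<n}Z_k\mathsf D_{n-k})\mathsf D_0^{-1}$, and $\mathsf D_n\mathsf D_0^{-1}$ is its regular part. This recursion determines $Z$ and $\mathsf D$ and never lowers the weight. The same recursion applies to the difference of the heavy and light quark SDCs.

Setting $\epsilon=0$ in Eq. (37) thus gives the $\overline{\rm MS}$ SDCs at NLL accuracy, to all orders in $\alpha_s$:

$$
\boxed{\begin{aligned}
d_g(\omega)&=d_{g,0}(\omega)+\mathcal R,\qquad\quad d_q(\omega)=d_{q,0}(\omega)+r(1+\delta\,\omega)\,\mathcal R,\\[2pt]
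\mathcal R&=\mathcal P_g\Big[1+\Big(\frac{53}{12}-\frac{\pi^2}2\Big)\omega\Big](C-1)+\frac{\nu\,\omega}{C_A}\Big[\frac{1+S}2\,C-S+\ln\frac{1+S}2\Big]\\
&\quad+\mathcal P_g\,\omega\,C\Big[\Big(L-\frac32\Big)\frac{S-1}4-u_g\frac{(S-1)^2}{16S^2}-b\,\frac{(S-1)^3(3S+5)}{96S^3}\Big].
\end{aligned}} \tag{38}
$$

The heavy quark corresponds to $q=Q$, and the color channel enters $\mathcal R$ only through $\mathcal P_g$ and $\nu$. The LL factor $C$ coincides with the known conversion factor between the massive-gluon and $\overline{\rm MS}$ schemes [13,15]. To match onto the NLO result of Ref. [6], one adds the terms of Eq. (38) of order $a^2$ and higher. Their series in $z$ space converges for all $0<z<1$, since $\mathcal R$ is analytic in $\bar a/\omega^2$ near zero.

At order $a^2$, Eq. (38) reproduces the first two terms of the direct result (27). At the next order it predicts, for three colors,

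$$
z\,d_{Q,3}(z)=-\frac85\mathcal P_g\,\ell^5+\Big[\Big(5L+4\pi^2-\frac{641}{18}+\frac{62}{243}n_f\Big)\mathcal P_g-\frac2{27}\mathcal P_Q\Big]\ell^4+O(\ell^3). \tag{39}
$$

Two further checks hold to all orders. First, we used the splitting functions only through two loops, so their resummation is an output of Eq. (37). In the notation of Kom, Vogt and Yeats [15], we find $P^T_{gg}+P^T_{qq}=\gamma_+$ and $P^T_{qq}=\frac13rn_f[\bar\gamma(\omega+2s)/C_A-a]$. The singular terms agree with the first lines of their Eqs. (3.2) and (3.4).

Second, $\sqrt S$ and $\ln\frac{1+S}2$ are artifacts of the $\overline{\rm MS}$ scheme and should drop out of observables. We combine Eq. (38) with the coefficient functions for the decay of a scalar into gluons, Eqs. (4.3) and (4.4) of Ref. [15]. With $\bar d=\sum_qd_q/(2n_f)$, the result at NLL is

$$
\begin{aligned}
C_{\phi,g}\,d_g+C_{\phi,q}\,\bar d={}&\frac{1+S}{2S}\,d_{g,0}+\frac{\nu\,\omega}{C_A}\frac{(S-1)^2}{4S}\\
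&+\omega\mathcal P_g\Big[\Big(L-\frac32\Big)\frac{S^2-1}{8S}-\frac{33C_A+2(1-4r)n_f}{192\,C_A}\frac{(S^2-1)^2}{S^3}\Big].
\end{aligned} \tag{40}
$$

Both functions indeed cancel, leaving an expression rational in $S$.

To illustrate the size of the new terms, take $\mu=2m$, $\alpha_s=0.25$ and $z=0.05$, the smallest $z$ tabulated in Ref. [6]. In units of $aC_F\mathcal P_g/z$, the singular NLO term is $-1.5$. The NNLO logarithms (28) contribute $+1.6$, and the leading term of Eq. (39) contributes $-1.8$. A fixed-order truncation is therefore unreliable at such $z$, in both color channels. Equation (38) controls the region $\bar a\ell^2\sim1$. The non-logarithmic $1/z$ term at NNLO, the NNLO terms with fewer than two quark loops at general $z$, and the resummation at $z\to1$ remain to be calculated.
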